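# Brownian twins: an exact criterion, Riemann–Liouville noise, and Painlevé VI

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Brownian twin theorem says that, for isotropic linear-Gaussian diffusion models with a regular schedule, memory in the noise only changes the schedule. We remove the isotropy and regularity hypotheses and give a necessary and sufficient condition for arbitrary noise. We then solve the open problem posed with that theorem: the reversed Riemann–Liouville process has a canonical Brownian Volterra representation if and only if $H\le1$. We compute the schedule of its twin for every $H>0$ and show that it is governed by the sixth Painlevé equation. Finally, we prove that for Lévy-driven Riemann–Liouville noise of non-integer order, a nondegenerate twin exists only in the Gaussian case, even if nonlinear statistics are allowed.

## 1. Previous results

The main theorem of [1] concerns nested observations $a_iX+G_i$ of data $X\in\mathbb R^d$. The gains $a_i$ are scalars and the noise is Gaussian with i.i.d. coordinates. The theorem says that the best linear unbiased estimator $m_t$ has the law of $X+W_{v(t)}$. If $v$ is positive and absolutely continuous with $v(0)=0$, then $m$ solves the classical reverse-time equation in the filtration of everything observed.

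These hypotheses are verified in [1] for fractional Brownian motion. For Riemann–Liouville noise, the process that generative fractional diffusion models approximate, they are left as assumptions. The last section of [1] leaves open whether the reversed Riemann–Liouville process has a Volterra representation generating the same filtration.

Earlier reductions for finite Markovian lifts are in [2, 3]. The later preprint [4] discusses equivalence of marginals between Volterra and standard diffusion models.

Outside the Gaussian case, Eberl [5] characterized invariantly sufficient equivariant statistics of finite samples by an independence property. Under additional hypotheses, sufficiency of a *linear* estimator forces Gaussianity [5, 6]. For *finite-activity* fractional Lévy processes with $\frac12<H<1$, the increments on an interval reveal the jump history [7, Theorem 20.23]. My comparison with [4] and [7] rests on excerpts of those papers.

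## 2. New results

All σ-fields are completed.

### 2.1 The general theorem

Let $X\sim\pi$ take values in $\mathbb R^d$. Consider real observations
$$O_i=\langle a_i,X\rangle+G_i,\qquad a_i\in\mathbb R^d,$$
where $(G_i)$ is independent of $X$ and has an **arbitrary** law. Let $I_t$, $0<t\le T$, be index sets with $I_t\supseteq I_s$ for $t\le s$. Assume that $\{a_i:i\in I_T\}$ spans $\mathbb R^d$, and put $\mathcal F_t=\sigma(O_i:i\in I_t)$.

Fix a linear function $O^*=X+\zeta$ of finitely many observations in $I_T$. The variables $\Delta_i=O_i-\langle a_i,O^*\rangle$ depend only on the noise. Put $\mathcal S_t=\sigma(\Delta_i:i\in I_t)$.

A statistic is *equivariant* if it has the form $m_t=O^*-C_t$ with $C_t$ being $\mathcal S_t$-measurable. These are the measurable functions of the observations, linear or not, that move by $x$ when $X$ moves by $x$. The error $e_t=m_t-X$ depends only on the noise, and $\mathcal F_t=\sigma(m_t)\vee\mathcal S_t$. Call $m_t$ *sufficient* if, for every $\pi$, $X$ and $\mathcal F_t$ are conditionally independent given $m_t$.

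**Theorem 1.**

**(a)** For an equivariant $m_t$ the following are equivalent:

1. $m_t$ is sufficient.
2. $\mathbb E[X|\mathcal F_t]=\mathbb E[X|m_t]$ for every data law $\pi=N(\theta,I)$, $\theta\in\mathbb R^d$.
3. $e_t$ is independent of $\mathcal S_t$.

**(b)** Suppose these hold for all $t$, and $e$ is continuous in probability with $e_{0+}=0$. Then $e$ has independent increments, and $(X,(m_t)_{t\le s})$ is conditionally independent of $\mathcal F_s$ given $m_s$. Thus $m$ is a memoryless twin of the model.

**(c)** Let $G$ be centered Gaussian with any covariance. Then the best linear unbiased estimator $m_t$ is sufficient, and $e$ is Gaussian with independent increments and nondecreasing covariance matrix $V(t)$. Moreover,
$$\mathcal F_t=\sigma(m_u:t\le u\le T)\vee\mathcal R_t,\tag{1}$$
where $\bigvee_t\mathcal R_t$ is independent of $X$ and the whole process $m$ jointly.

**(d)** In (c), let $V(t_0)$ be invertible and let $\rho_V$ be the density of $\pi*N(0,V)$. With no regularity assumption on $V$,
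$$M_t=m_t-m_T-\int_t^T dV(u)\,\nabla\log\rho_{V(u)}(m_u)$$
satisfies $\mathbb E[M_t|\mathcal F_s]=M_s$ for $t_0\le t\le s\le T$. If $V$ is continuous, $M$ has a continuous version with bracket $V(T)-V(t)$. If $V=vI$ with $v$ continuous and positive and $v(0+)=0$, this extends to $t=0$.

Here $\int_t^s dV$ gives the endpoints the masses $V(t+)-V(t)$ and $V(s)-V(s-)$.

Parts (c) and (d), with Lévy's characterization, contain the main theorem of [1]. The splitting (1) also strengthens its conclusion: the observed filtration is that of the twin, enlarged by independent noise. The equivalence of 1 and 3 is the analogue of Eberl's criterion. Theorem 1 has a short proof, and most of the work goes into the next two theorems.

### 2.2 Riemann–Liouville noise

Let $H>0$ and $\alpha=H+\frac12$. Put
$$K_u(r)=\frac{(u-r)^{\alpha-1}}{\Gamma(\alpha)}\mathbf 1_{r<u},\qquad Z_u=\int_0^uK_u\,dB,$$
where $B$ is a Brownian motion. For positive $h\in C^1[0,T]$, define $G_u=\int_0^uh\,dZ$ by parts, as in [1]:
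$$G_u=\int_0^u K_u^h\,dB,\qquad K^h_u=h(u)K_u-\int_0^uh'(w)K_w\,dw .$$
At time $t$ we observe $X+G_u$ for $u\in[t,T]$. We take $d=1$; Theorem 2 applies coordinatewise in higher dimension. Let $v_h(t)$ be the schedule $V(t)$, and write $v$ for the case $h\equiv1$.

Set $A_-=\Gamma(2\alpha)/\Gamma(\alpha)$ and $A_+=1/\Gamma(1-\alpha)$. For $x>0$ let
$$F(x)=\frac{\sin\pi\alpha}{\pi}\sum_{n\ge0}\frac{\Gamma(n+1+\alpha)^2}{n!\,\Gamma(n+1+2\alpha)}\,e^{-(n+1+H)x}.$$
For $0<t<T$ and $x\ge0$ define
$$\mathsf Ff(x)=\int_0^\infty F\big(\log\tfrac Tt+x+y\big)f(y)\,dy,$$
$$g_-(x)=A_-t^{-H}e^{Hx},\qquad g_+(x)=A_+T^{-H}e^{-Hx},$$
$$\lambda_\pm=\sum_{k\ge0}\big(\mathsf F^{2k}g_\pm+\mathsf F^{2k+1}g_\mp\big)(0).\tag{2}$$

**Theorem 2.** Let $\bar Z_s=Z_{T-s}-Z_T$. Let $\mathcal D$ be the span of the mean-square derivatives $Z_T^{(j)}$ with $1\le j<H$.

**(a)** There is a standard Brownian motion $\bar W$ such that
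$$\overline{\operatorname{span}}\{\bar Z_r:r\le s\}=\mathcal D\oplus\overline{\operatorname{span}}\{\bar W_r:r\le s\},\qquad 0<s\le T.\tag{3}$$
A representation $\bar Z_s=\int_0^s\bar K(s,r)\,d\bar W_r$, by a Brownian motion generating the same filtration as $\bar Z$, exists if and only if $H\le1$.

**(b)** For every $h$ there is $k_h\in L^2(0,T)$ with
$$v_h(t)=\int_{T-t}^Tk_h(r)^2\,dr>0$$
for $0<t<T$, and also for $t=T$ if $H\le1$. As $t\downarrow0$, we have $v_h(t)\sim2Hh(0)^2A_-^{-2}t^{2H}$.

**(c)** The series (2) converge, and for $0<t<T$,
$$v(t)=\frac{2H}{\lambda_-^2-\lambda_+^2},\qquad v'(t)=\frac{v(t)^2\lambda_-^2}{t}>0 .$$

**(d)** Let $\alpha\notin\mathbb N$ and normalize $T=1$. The function
$$y(t)=t+\frac{t(1-t)\,v'(t)}{2H\,v(t)},\qquad 0<t<1,$$
satisfies $y>1$, and $y-1\sim(A_+/A_-)^2t^{2H}$ as $t\downarrow0$. It solves Painlevé VI with parameters $(2H^2,0,0,\frac12)$:
$$\begin{aligned}y''={}&\frac12\Big(\frac1y+\frac1{y-1}+\frac1{y-t}\Big)y'^2-\Big(\frac1t+\frac1{t-1}+\frac1{y-t}\Big)y'\\&+\frac{y(y-1)(y-t)}{t^2(t-1)^2}\Big(2H^2+\frac{t(t-1)}{2(y-t)^2}\Big).\end{aligned}$$

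Parts (a) and (b) answer the question of [1] affirmatively on its whole range $0<H<1$, and prove the hypotheses it had to assume. The kernel $\bar K$ is given in (11).

For $H=\frac32$ one gets $v(t)=t^3/12$ for $t<T$, whereas $v(T)=T^3/3$. So discontinuous schedules, which Theorem 1(d) covers and the reverse-time equation of [1] does not, occur in this family.

### 2.3 Gaussianity is necessary

Replace $B$ by a real Lévy process $L=\sigma B+J$, where $J$ has no Gaussian part and has Lévy measure $\nu$. No moments are assumed. The noise is now $G_u=\int_0^u K_u^h\,dL$.

**Theorem 3.** Let $\alpha\notin\mathbb N$ and $0<t<T$.

**(a)** If $\sigma>0$ and $\nu=0$, the model has a Brownian twin with schedule $\sigma^2v_h>0$.

**(b)** If $\sigma=0$, then $\mathcal S_t=\sigma(L_r:r\le T)$. In particular, the noisy path on $[t,T]$ determines $X$ exactly.

**(c)** If $\sigma>0$ and $\nu\ne0$, no equivariant statistic is sufficient. For every equivariant $m_t$ there is a data law $N(\theta,1)$ for which the path gives a strictly smaller mean square denoising error than every function of $m_t$.

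Part (b) is an analogue of the finite-activity result in [7], here for arbitrary Lévy measures, including stable ones. Part (c) excludes nonlinear statistics as well as linear ones.

## 3. Proof of Theorem 1

**(a)** Under 3, the pair $(X,m_t)$ is independent of $\mathcal S_t$. Since $\mathcal F_t=\sigma(m_t)\vee\mathcal S_t$, this gives 1. Clearly 1 implies 2.

Assume 2, and let $\mathbb P_\theta$ be the law of $(X,G)$ when $\pi=N(\theta,I)$. By Bayes' formula,
$$\mathbb E_\theta[X|\mathcal F_t]=\nabla_\theta\log\mathbb E_0[e^{\langle\theta,X\rangle}|\mathcal F_t].$$
The conditional Laplace transform is almost surely smooth and equals $1$ at $\theta=0$. Applying 2 for rational $\theta$ shows that it is $\sigma(m_t)$-measurable. Hence, under $\mathbb P_0$, $X$ and $\mathcal F_t$ are conditionally independent given $m_t$.

For $A\in\mathcal S_t$ it follows that $\mathbb P_0(A|X,m_t)=g(m_t)$ for a Borel function $g$. The left side also equals $\mathbb P(A|e_t)=f(e_t)$. Thus $g(X+e_t)=f(e_t)$ almost surely. Now $X$ has a positive density and is independent of $e_t$. So for almost every value $z$ of $e_t$, the function $g$ equals $f(z)$ Lebesgue-almost everywhere. Therefore $f(e_t)$ is constant, which is 3.

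**(b)** For $t<s$, the increment $e_s-e_t=C_t-C_s$ is $\mathcal S_t$-measurable, and $\mathcal S_s\subseteq\mathcal S_t$. By 3,
$$\mathbb Ee^{i\langle\theta,e_s\rangle}=\mathbb Ee^{i\langle\theta,e_t\rangle}\;\mathbb E\big[e^{i\langle\theta,e_s-e_t\rangle}\big|\mathcal S_s\big].$$
Take expectations and iterate along a fine partition. Uniform continuity in probability shows that the characteristic function of $e_t$ has no zeros. The display then shows that $e_s-e_t$ is independent of $\mathcal S_s$.

Let $t_1<\dots<t_n=s$ and consider the list $e_{t_1},\,e_{t_2}-e_{t_1},\dots,e_{t_n}-e_{t_{n-1}},\,\mathcal S_s$. For $k\le n$, its $k$th entry is independent of $\mathcal S_{t_k}$, and all later entries are $\mathcal S_{t_k}$-measurable. So the entries are independent, and both claims follow.

**(c)** Let $S_t$ be the closed linear span of $\{\Delta_i:i\in I_t\}$ and $P_t$ the orthogonal projection onto it. The best linear unbiased estimator has error $e_t=\zeta-P_t\zeta$, coordinatewise. This is orthogonal to $S_t$, so 3 holds. For $t\le s$, the coordinates of $e_s-e_t$ lie in $S_t\ominus S_s$. This gives independent increments and monotonicity of $V$.

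Let $E_t\subseteq S_t$ be the closed span of the coordinates of $e_u-e_t$, $u\ge t$, and let $R_t=S_t\ominus E_t$. For $u\le t$ we have $R_t\subseteq S_u\perp e_u$. For $u>t$, the space $R_t$ is orthogonal to both $e_t$ and $e_u-e_t$. So every $R_t$ is orthogonal to every $e_u$. Joint Gaussianity gives (1) with $\mathcal R_t=\sigma(R_t)$.

**(d)** By sufficiency and Tweedie's formula,
$$\mathsf s_u:=\nabla\log\rho_{V(u)}(m_u)=-\mathbb E[V(u)^{-1}e_u|\mathcal F_u].$$
For $u\le s$, Gaussian regression gives $\mathbb E[e_u|X,e_s,\mathcal S_s]=V(u)V(s)^{-1}e_s$. Conditioning further on $\mathcal F_s$ yields
$$\mathbb E[\mathsf s_u|\mathcal F_s]=\mathsf s_s,\qquad \mathbb E[m_t-m_s|\mathcal F_s]=(V(s)-V(t))\,\mathsf s_s .$$
Being an $L^2$-bounded martingale in reverse time, $\mathsf s$ is $L^2$-continuous off a countable set. So the integral in $M$ exists as a Bochner integral. The two identities give the martingale property.

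If $V$ is continuous, $e$ has a continuous version with quadratic covariation $dV$, and the drift has finite variation. This identifies the bracket. In the isotropic case,
$$\mathbb E\int_0^T|\mathsf s_u|\,dv(u)\le\sqrt d\int_0^Tv^{-1/2}\,dv<\infty,$$
which gives the extension to $0$. ∎

## 4. Proof of Theorem 2

We project onto a finite time interval by combining the projections onto two half-lines. This is a classical device of prediction theory [8, 9]. Here the operator coupling the half-lines is explicit and its kernel has constant sign.

Write $S_t=\overline{\operatorname{span}}\{Z_u-Z_T:t\le u\le T\}$.

### 4.1 Logarithmic time

Let $B$ run on $(0,\infty)$ and write $I^\alpha\phi(u)=\int_0^uK_u(r)\phi(r)\,dr$. Suppose $\phi\in L^2$ and $\Phi=I^\alpha\phi$ equals a constant $c$ on $(t,t')$. Then for almost every $u\in(t,t')$,
$$\phi(u)=\frac{c\,u^{-\alpha}}{\Gamma(1-\alpha)}+\frac1{\Gamma(-\alpha)}\int_0^t(u-r)^{-\alpha-1}(\Phi(r)-c)\,dr.\tag{4}$$
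To see this, take an integer $n>\alpha$ and differentiate $I^n\phi=I^{n-\alpha}\Phi$ $n$ times. As usual, $1/\Gamma$ vanishes at the poles of $\Gamma$.

Put
$$\psi(x)=\frac{e^{-x/2}(1-e^{-x})^{\alpha-1}}{\Gamma(\alpha)}\mathbf 1_{x>0},\qquad\Psi(z)=\int e^{-zx}\psi(x)\,dx=\frac{\Gamma(z+\frac12)}{\Gamma(z+H+1)},$$
and $\check\psi(x)=\psi(-x)$. Identify the Gaussian variable $\xi=\int\phi\,dB$ with the function
$$\varphi(x)=e^{-Hx}\,\mathbb E[\xi Z_{e^x}]=(\psi*f)(x),\qquad f(x)=e^{x/2}\phi(e^x).$$
Since $|\Psi(i\omega)|\asymp(1+|\omega|)^{-\alpha}$, the Gaussian space becomes the Sobolev space $\mathscr H=W^{\alpha,2}(\mathbb R)$. Its norm is
$$\|\varphi\|=\|D_+\varphi\|_{L^2}=\|D_-\varphi\|_{L^2},$$
where $D_+$ and $D_-$ invert convolution with $\psi$ and $\check\psi$. Let $\mathscr H^\infty=\bigcap_kW^{k,2}(\mathbb R)$.

Let $\mathscr N_a^-$ consist of the functions in $\mathscr H$ vanishing on $[a,\infty)$, and $\mathscr N_b^+$ of those vanishing on $(-\infty,b]$. Injectivity of $I^\alpha$ and reflection give
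$$D_+\mathscr N_b^+=L^2(b,\infty),\qquad D_-\mathscr N_a^-=L^2(-\infty,a).$$

**Lemma 4.** Let $\varphi=ce^{-H\cdot}-\check\psi*g$ belong to $\mathscr H$, where $g$ is supported in $(-\infty,a]$ and $\int e^{(H+1)y}|g(y)|\,dy<\infty$. Then for almost every $x>a$,
$$D_+\varphi(x)=cA_+e^{-Hx}+\int F(x-y)g(y)\,dy.$$

*Proof.* In logarithmic time, (4) reads
$$D_+\varphi(x)=cA_+e^{-Hx}-\frac1{\Gamma(-\alpha)}\int_{-\infty}^a\frac{e^{-(H+1)(x-y)}}{(1-e^{-(x-y)})^{\alpha+1}}\,(\check\psi*g)(y)\,dy .$$
Expand by the binomial series, which converges absolutely under the integral because $x>a$. Then use
$$\int e^{zy}(\check\psi*g)(y)\,dy=\Psi(z)\int e^{zy}g(y)\,dy$$
at $z=n+1+H$, together with $\Gamma(-\alpha)\Gamma(1+\alpha)=-\pi/\sin\pi\alpha$. For integer $\alpha$ both sides of the claim vanish. ∎

By log-convexity of $\Gamma$, the Gamma quotients in $F$ are at most $1$. Hence
$$|F(x)|\le\frac{e^{-Hx}}{\pi(e^x-1)}\le\frac{e^{-Hx}}{\pi x}.\tag{5}$$

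### 4.2 Projection onto an interval

For $a<b$, let $\mathscr H_{a,b}$ be the closed span of $\{Z_u:e^a\le u\le e^b\}$, with orthogonal projection $P_{a,b}$. Put $Q_{a,b}(\varphi,\tilde\varphi)=\langle P_{a,b}\varphi,\tilde\varphi\rangle$. The orthogonal complement of $\mathscr H_{a,b}$ consists of the functions vanishing on $[a,b]$. Multiplication by a smooth cutoff shows that it equals $\mathscr N_a^-+\mathscr N_b^+$.

Let $\varphi\in\mathscr H^\infty$ and write $\varphi-P_{a,b}\varphi=\varphi_-+\varphi_+$ accordingly. On $\mathcal E=(-\infty,a]\cup[b,\infty)$ define
$$(w,g)=(D_-\varphi_-,\,D_-\varphi)\ \text{ on }(-\infty,a],\qquad (w,g)=(D_+\varphi_+,\,D_+\varphi)\ \text{ on }[b,\infty).$$
Let $\mathcal K(x,y)=F(|x-y|)$ if $x,y$ lie in different components of $\mathcal E$, and $\mathcal K(x,y)=0$ otherwise.

Orthogonality means that $D_-P_{a,b}\varphi=0$ on $(-\infty,a)$ and $D_+P_{a,b}\varphi=0$ on $(b,\infty)$. By Lemma 4 with $c=0$ and its reflection, we obtain
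$$w=g+\mathcal Kw\ \text{ on }\mathcal E,\qquad Q_{a,b}(\varphi,\varphi)=\|\varphi\|^2-\int_{\mathcal E}wg.\tag{6}$$
By (5) and Hilbert's inequality, $\|\mathcal K\|\le e^{-H(b-a)}<1$ on $L^2(\mathcal E)$.

Identify both half-lines with $(0,\infty)$. Then $\mathcal K$ and $g$ depend smoothly on $(a,b)$, in operator norm and in $L^2$ respectively. So $Q$ is smooth in $(a,b)$, and (6) shows that $w(x)$ is smooth in $(x,a,b)$. Define the linear functionals
$$\Lambda_-\varphi=w(a),\qquad\Lambda_+\varphi=w(b).$$

Differentiating (6) in $b$ gives $(1-\mathcal K)\partial_bw=-\mathcal K(\cdot,b)w(b)$. Thus $\partial_bw$ is $w(b)$ times a function independent of $\varphi$. By symmetry of $\mathcal K$,
$$\partial_b\int_{\mathcal E}wg=-w(b)g(b)-w(b)(\mathcal Kw)(b)=-w(b)^2 .$$
The computation at $a$ is the same with the opposite sign. Polarizing, we get
$$\partial_aQ(\varphi,\tilde\varphi)=-\Lambda_-\varphi\,\Lambda_-\tilde\varphi,\qquad\partial_bQ(\varphi,\tilde\varphi)=\Lambda_+\varphi\,\Lambda_+\tilde\varphi,\tag{7}$$
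$$\partial_b\Lambda_-\varphi=\gamma\,\Lambda_+\varphi,\tag{8}$$
where $\gamma=\gamma(a,b)$ does not depend on $\varphi$.

### 4.3 The schedule: proof of (c)

Let $a=\log t$ and $b=\log T$, and fix $a_0<a$. Choose a smooth $\chi$ equal to $0$ near $-\infty$ and to $1$ on $[a_0,\infty)$. Since $A_-=1/\Psi(H)$,
$$\iota:=A_-\check\psi*(\chi e^{-H\cdot})=e^{-H\cdot}-\check\psi*g_0,\qquad g_0=A_-(1-\chi)e^{-H\cdot}.$$
Thus $\iota\in\mathscr H^\infty$, and $\mathbb E[\iota Z_u]=1$ for $u\ge e^{a_0}$.

Let $w$ solve (6) for $\varphi=\iota$, and put $\tilde w=w+g_0$. By Lemma 4, $\tilde w=\tilde g+\mathcal K\tilde w$, where $\tilde g(x)=A_-e^{-Hx}$ for $x\le a$ and $\tilde g(x)=A_+e^{-Hx}$ for $x\ge b$. By (5), $\mathcal K\tilde w\in L^2$. Hence $\mathcal K^n\tilde w\to0$ in $L^2$, and also pointwise after one more application of $\mathcal K$. Iterating the equation proves that (2) converges and that $\Lambda_\pm\iota=\lambda_\pm$.

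Both $F$ and $A_+=\Gamma(\alpha)\sin(\pi\alpha)/\pi$ have the sign of $\sin\pi\alpha$. So every term of $\lambda_-$ is nonnegative, and every term of $\lambda_+$ has the sign of $\sin\pi\alpha$. Therefore
$$\lambda_-\ge A_-t^{-H}>0,\qquad\lambda_+\ne0\ \text{ if }\alpha\notin\mathbb N.\tag{9}$$

Put $p=Q_{a,b}(\iota,\iota)$. We have $\mathscr H_{a,b}=S_t+\mathbb RZ_T$. The vector $P_{a,b}\iota$ is orthogonal to $S_t$ and has inner product $1$ with $Z_T$. So for $h\equiv1$,
$$e_t=P_{a,b}\iota/p,\qquad v(t)=1/p.\tag{10}$$
Self-similarity of $Z$ gives $(\partial_a+\partial_b)p=-2Hp$. By (7), $\partial_ap=-\lambda_-^2$ and $\partial_bp=\lambda_+^2$. This proves (c).

As $t\downarrow0$, (5) shows that $\mathsf F$ has norm $O(t^{H+1})$ on the space with norm $\sup_xe^{-Hx}|f(x)|$. Hence
$$\lambda_-=A_-t^{-H}+O(t^{H+1}),\qquad\lambda_+=A_+T^{-H}+O(t),$$
and $v(t)\sim2HA_-^{-2}t^{2H}$.

### 4.4 The canonical representation: proof of (a)

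Keep $h\equiv1$ and $b=\log T$. The process $e$ has independent increments with variance $dv$, and $v'>0$ on $(0,T)$. Hence
$$\bar W_s=-\int_{(T-s,T)}v'(u)^{-1/2}\,de_u$$
is a standard Brownian motion. The closed span of $\{\bar W_r:r\le T-t\}$ is that of $\{e_u-e_t:t\le u<T\}$, and it lies in $S_t$. For every $u<T$ we have $\mathcal D\subseteq S_u\perp e_u$. So the right side of (3) is an orthogonal sum contained in the left side.

Conversely, let $0<t<T$ and let $\xi\in S_t$ be orthogonal to this sum. Since $\xi\perp e_t$, we get $\xi\perp e_u$ for $t\le u<T$. By (10), $Q_{a,b}(\xi,\iota)=0$ for $\log t\le a<b$.

By (7), for $\varphi,\tilde\varphi\in\mathscr H^\infty$ and $a_1<a_2<b$,
$$\int_{a_1}^{a_2}\Lambda_-\varphi\,\Lambda_-\tilde\varphi\,da=Q_{a_1,b}(\varphi,\tilde\varphi)-Q_{a_2,b}(\varphi,\tilde\varphi).$$
Thus $\Lambda_-$ extends to a contraction $\mathscr H\to L^2((-\infty,b),da)$, and the identity extends to all of $\mathscr H$. Applied to $(\xi,\iota)$, it gives $\lambda_-\,\Lambda_-\xi=0$ almost everywhere on $(\log t,b)$. By (9), $\Lambda_-\xi=0$ there. Applied to $(\xi,\xi)$, it then gives $\|P_{a,b}\xi\|=\|\xi\|$ on this interval. So $\xi\in\bigcap_{a<b}\mathscr H_{a,b}$.

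The functional $\langle\xi,\cdot\rangle$ is therefore a distribution in $W^{-\alpha,2}$ supported at $b$. Such a distribution is a combination of the $\delta_b^{(j)}$ with $j<\alpha-\frac12=H$. In other words, $\xi=cZ_T+\xi'$ with $\xi'\in\mathcal D$. Now $0=\langle\xi,e_t\rangle=c\,v(t)$, so $\xi\in\mathcal D$, and hence $\xi=0$. This proves (3) for $s<T$. The case $s=T$ follows by taking closures.

If $H\le1$, then $\mathcal D=\{0\}$, and (3) gives the representation and the equality of filtrations. If $H>1$, the nonconstant variable $Z'_T$ is measurable for the germ σ-field of $\bar Z$ at $0$. By Blumenthal's zero–one law, no Brownian motion generates this filtration.

The kernel can be read off as well. On $(-\infty,a)$ we have $P_{a,b}\iota=e^{-H\cdot}-\check\psi*(\tilde w\mathbf 1_{(-\infty,a]})$. Write $\tilde w_t$ for $\tilde w$ when $a=\log t$. Computing $\mathbb E[(Z_T-Z_u)e_t]$ both from (10) and from the representation gives, for $H\le1$ and $0<u<t<T$,
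$$\bar K(T-u,T-t)=\frac{u^H}{\sqrt{v'(t)}}\,\frac{\partial}{\partial t}\Big[v(t)\int_{\log u}^{\log t}\psi(x-\log u)\,\tilde w_t(x)\,dx\Big].\tag{11}$$

### 4.5 General $h$: proof of (b)

We have
$$G_u-G_T=h(u)(Z_u-Z_T)+\int_u^Th'(r)(Z_r-Z_T)\,dr.$$
Suppose $\xi$ is orthogonal to all these increments for $u\in[t,T]$. Gronwall's inequality applied to $u\mapsto\langle\xi,Z_u-Z_T\rangle$ shows that $\xi\perp S_t$. So the increments of $G$ also span $S_t$, and
$$v_h(t)=\operatorname{dist}(G_T,S_t)^2=\operatorname{dist}(G_t,S_t)^2.$$

Since $Z_0=0$, we have $G_T\in S_0$. By (3), $G_T=\xi'-\int_0^Tk_h\,d\bar W$ with $\xi'\in\mathcal D$ and $k_h\in L^2$. The formula for $v_h$ follows.

For positivity, take a smooth nondecreasing $\Phi$ equal to $0$ near $0$ and to $1$ on $[t,T]$. By §4.1 there is $\xi$ with $\mathbb E[\xi Z_u]=\Phi(u)$ on $[0,T]$. Then $\xi\perp S_t$, while $\mathbb E[\xi G_T]=\int h\,d\Phi>0$. So $v_h(t)>0$.

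Finally, $\|G_t-h(0)Z_t\|=O(t^{H+1})$. Thus $\sqrt{v_h(t)}=h(0)\sqrt{v(t)}+O(t^{H+1})$, which gives the asymptotics.

### 4.6 Painlevé VI: proof of (d)

We treat the starting time of the noise as a third variable. For $o<t<T$, let $p(o,t,T)$ be the value of $1/v(t)$ when the Riemann–Liouville process starts at time $o$. Subscripts $1,2,3$ denote derivatives in $o,t,T$. The function $p$ is translation invariant, hence smooth by §4.2, and it is homogeneous of degree $-\kappa$, where $\kappa=2H$.

By (c), $y=1+(1-t)\lambda_+^2/(\lambda_-^2-\lambda_+^2)$. With §4.3, this gives $y>1$ and the stated asymptotics.

Put $\tau=t(t-1)$ and $z=y-t$. At $(0,t,1)$ we have $p_1+p_2+p_3=0$ and $tp_2+p_3=-\kappa p$. By the definition of $y$,
$$p_1=\frac{\kappa p\,y}t,\qquad p_2=\frac{\kappa p\,z}\tau,\qquad p_3=-\frac{\kappa p\,(y-1)}{t-1}.\tag{12}$$
In particular, none of these vanishes.

*The derivative in $o$.* Let $\mathscr E$ be the reproducing kernel Hilbert space of $Z|_{[t,T]}$. It is isometric to $\mathscr H_{a,b}$, and $p(0,t,T)=\|1\|^2_{\mathscr E}$. For $r<t$, put $k_r(u)=K_u(r)$. These functions are smooth on $[t,T]$, so by §4.1 they belong to $\mathscr E$ and depend continuously on $r$.

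Starting at $o<0$ adds $\int_o^0k_r(u)k_r(u')\,dr$ to the covariance. With the positive operator $C=\int_o^0k_r\otimes k_r\,dr$ on $\mathscr E$, the new covariance is the reproducing kernel for the inner product $\langle\cdot,(1+C)^{-1}\cdot\rangle_{\mathscr E}$. Hence $p(o,t,T)=\langle1,(1+C)^{-1}1\rangle_{\mathscr E}$, and at $o=0$,
$$p_1=n^2,\qquad n=\langle1,k_0\rangle_{\mathscr E}=Q_{a,b}(\iota,\varphi).$$
Here $\varphi\in\mathscr H^\infty$ equals $e^{-x/2}/\Gamma(\alpha)$ near $[a,b]$.

*A third-order equation.* By (7) and (8),
$$\partial_a\partial_bn=-\gamma(\lambda_+\Lambda_-\varphi+\lambda_-\Lambda_+\varphi),\qquad\partial_a\partial_bp=-2\gamma\lambda_-\lambda_+.$$
Also $n_2/p_2=\Lambda_-\varphi/\lambda_-$ and $n_3/p_3=\Lambda_+\varphi/\lambda_+$. Therefore $2n_{23}=p_{23}(n_2/p_2+n_3/p_3)$. Differentiating $p_1=n^2$ in $t$ and $T$ now gives
$$2p_{123}=\frac{p_{12}p_{13}}{p_1}+\frac{p_{12}p_{23}}{p_2}+\frac{p_{13}p_{23}}{p_3}.\tag{13}$$

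This is the Darboux–Egoroff equation, whose homogeneous reductions are known to lead to Painlevé VI [10]. Painlevé VI also governs determinants of hypergeometric kernels [11]. We carry out the reduction directly.

*Reduction.* Put $\mu=\kappa+1$, $U=y(y-1)/\tau$, $q=y'+\kappa U$, and $\Sigma=\frac1y+\frac1{y-1}+\frac1z$. Differentiate (12) in $t$ and use Euler's relation $tp_{12}+p_{13}=-\mu p_1$. This gives
$$p_{12}=\frac{\kappa p}t\Big(q-\frac{\mu y}t\Big),\qquad p_{23}=-\frac{\kappa p}{t-1}\Big(q-\frac{\mu(y-1)}{t-1}\Big),$$
$$p_{13}=-\kappa p\,q,\qquad p_{123}=-\kappa p\Big(q'+\frac{\kappa zq}\tau\Big).$$
We use the elementary identities
$$\frac yt+\frac{y-1}{t-1}=\frac{z\tau'}\tau+2,\qquad\frac Uz=\frac z\tau+\frac{\tau'}\tau+\frac1z,\qquad\Sigma U=\frac{2y-1}\tau+\frac Uz.$$
By the first two, (13) becomes
$$q'=\frac\Sigma2q^2-\Big(\frac{\kappa U}z+\frac{\tau'}\tau+\frac1z\Big)q+\frac{\mu^2U}{2z}.$$
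Substitute $q=y'+\kappa U$ and $U'=((2y-1)y'-U\tau')/\tau$. The terms containing $\kappa y'$ cancel by the third identity. Simplifying the rest with the last two identities gives
$$y''=\frac\Sigma2y'^2-\Big(\frac{\tau'}\tau+\frac1z\Big)y'+\frac{\kappa^2Uz}{2\tau}+\frac U{2z}.$$
This is the stated equation. ∎

## 5. Proof of Theorem 3

Part (a) follows from Theorems 1 and 2 after subtracting the deterministic drift.

By the Lévy–Itô decomposition, $L(f)=\int f\,dL$ is defined for every $f\in L^2(0,T)$, and it is linear and continuous in probability. We now regard $S_t$ as the closed span of $\{K_u-K_T:t\le u\le T\}$ in $L^2(0,T)$. By §4.5, $\mathcal S_t=\sigma(L(f):f\in S_t)$.

### 5.1 Proof of (b)

Measurability is unaffected by an equivalent change of measure. Reweighting by $\prod_{|\Delta L_r|>1}e^{-|\Delta L_r|^2}$, we may assume that $L$ is a square-integrable Lévy process without Gaussian part. Then $\mathbb EL(f)^2\le C\|f\|_2^2$.

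Let $\mathcal V$ be the set of $f$ for which $L(f)$ is $\mathcal S_t$-measurable. It is a closed subspace containing $S_t$. Fix $t'\in(t,T)$.

If $\phi\perp S_t$, then $I^\alpha\phi$ is constant on $[t,T]$, and it is bounded on $[0,T]$ by $C\|\phi\|_2$. By (4), $|\phi|\le C'\|\phi\|_2$ almost everywhere on $(t',T)$. By duality, the projection $q_u$ of $\mathbf 1_{(t',u]}$ onto $S_t^\perp$ satisfies
$$\|q_u-q_w\|_2\le C'|u-w|,\qquad u,w\in[t',T].$$
Kolmogorov's criterion gives a continuous version of $u\mapsto L(q_u)$.

The process $L_u-L_{t'}-L(q_u)$ is $\mathcal S_t$-measurable and has the same jumps as $L$ on $(t',T]$. Since $L$ has no Gaussian part, these jumps determine its increments there. Hence $L^2(t',T)\subseteq\mathcal V$.

Now let $\phi\perp\mathcal V$. Then $\phi$ is supported in $[0,t']$, and $I^\alpha\phi$ is constant on $[t',T]$. By analyticity,
$$\int_0^{t'}(u-r)^{\alpha-2}\phi(r)\,dr=0\qquad\text{for all }u>t'.$$
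Expand in powers of $1/u$. As $\alpha\notin\mathbb N$, no coefficient $\binom{\alpha-2}{n}$ vanishes. So all moments of $\phi$ vanish, and $\phi=0$. Therefore $\mathcal V=L^2(0,T)$. ∎

### 5.2 A rigidity lemma

**Lemma 5.** Let $\xi_0,\xi$ be real random variables, and put
$$M_\theta(z)=\mathbb E\,e^{i\theta\xi_0+z\xi-\xi^2/2},\qquad\theta\in\mathbb R,\ z\in\mathbb C.$$
Suppose that, for almost every real $z$ and all $\theta$,
$$M_\theta(z)=\chi(\theta)e^{i\theta c(z)}M_0(z).$$
Here $c$ is real-valued, $\chi$ has no zeros, and $\log|\chi(\theta)|=o(\theta^2)$ as $|\theta|\to\infty$. Then $c$ is almost everywhere constant.

*Proof.* Each $M_\theta$ is entire, with $|M_\theta(z)|\le e^{|z|^2/2}$. Fix $\theta>0$ and consider the meromorphic function $R=M_\theta/(\chi(\theta)M_0)$. By the identity theorem,
$$M_{k\theta}=\chi(k\theta)R^kM_0\qquad\text{for all }k\in\mathbb Z.$$
The left side is entire for every $k$, so $R$ has neither zeros nor poles. Write $R=e^{ig}$ with $g(z)=\sum_jg_jz^j$ entire. Using the growth bound for both $k$ and $-k$, we get, as $k\to\infty$ and uniformly in $z$,
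$$k\,|\operatorname{Im}g(z)|\le\tfrac12|z|^2-\log|M_0(z)|+o(k^2).$$

Average over the circle $|z|=\varepsilon k$. By Jensen's formula, the mean of $\log|M_0|$ is at least $\log M_0(0)$. For $j\ge1$, the mean of $|\operatorname{Im}g|$ is at least $\frac12|g_j|(\varepsilon k)^j$. Hence
$$|g_j|\,\varepsilon^jk^{j+1}\le\varepsilon^2k^2+o(k^2).$$
This forces $g_j=0$ for $j\ge2$ and $|g_1|\le\varepsilon$. Since $\varepsilon>0$ is arbitrary, $R$ is constant. So $e^{i\theta c}$ is almost everywhere constant. Taking $\theta=1$ and $\theta=\sqrt2$ finishes the proof. ∎

### 5.3 Proof of (c)

By scaling, take $\sigma=1$. Use Gram–Schmidt to choose an orthonormal basis $(f_n)_{n\ge1}$ of $S_t$ consisting of finite combinations of the $K_u-K_T$. Let $f_0$ be the projection of $K_T^h$ onto $S_t^\perp$. By Theorem 2(b),
$$\langle f_0,K_t^h\rangle=\|f_0\|_2^2=v_h(t)>0.\tag{14}$$
For $n\ge0$ put $\beta_n=B(f_n)$ and $\xi_n=J(f_n)$. The $\beta_n$ are independent of each other and of $J$. The sequence $Y=(\beta_n+\xi_n)_{n\ge1}$ generates $\mathcal S_t$.

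Suppose that a sufficient equivariant statistic exists. Its error has the form $\beta_0+\xi_0-c(Y)$, and by Theorem 1(a) this is independent of $Y$. Dividing out the characteristic function of $\beta_0$ gives
$$\mathbb E[e^{i\theta\xi_0}|Y]=\chi(\theta)e^{i\theta c(Y)}\tag{15}$$
with $\chi$ deterministic and continuous. Thus $1\ge|\chi(\theta)|\ge|\mathbb Ee^{i\theta\xi_0}|$. By the Lévy–Khintchine formula and dominated convergence,
$$-\log|\mathbb Ee^{i\theta\xi_0}|=\int_0^T\!\!\int\big(1-\cos(\theta xf_0(r))\big)\,\nu(dx)\,dr$$
is finite and $o(\theta^2)$. So $\chi$ satisfies the hypotheses of Lemma 5.

*Step 1: $c(Y)$ is a function of $J$.* Fix $n\ge1$ and condition on $Y'=(Y_k)_{k\ne n}$. Form $M_\theta$ from the conditional law of $(\xi_0,\xi_n)$. The variable $\beta_n$ is standard normal and independent of $(Y',J)$. So $Y_n$ has a positive conditional density, and by Bayes' formula the left side of (15) equals $M_\theta(Y_n)/M_0(Y_n)$. Lemma 5 shows that $c(Y)$ is almost surely a function of $Y'$.

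Thus $c(Y)$, as a function of the independent variables $J,\beta_1,\beta_2,\dots$, is almost surely unchanged when finitely many $\beta_n$ are resampled. By Kolmogorov's zero–one law, applied conditionally on $J$, it is $\sigma(J)$-measurable.

*Step 2: $\xi_0$ is a function of $Y$.* By (15), $\xi_0-c(Y)$ is independent of $Y$. By Step 1 it is $\sigma(J)$-measurable. Dividing joint characteristic functions by those of the $\beta_n$ shows that it is independent of $(\xi_n)_{n\ge1}$. By part (b) applied to $J$, this sequence generates $\sigma(J)$. So $\xi_0-c(Y)$ is independent of itself, hence constant. Therefore $\xi_0=g(Y)$ for a Borel function $g$.

*Step 3: contradiction.* Choose $\varepsilon>0$ with $\nu(|x|>\varepsilon)>0$. Let $J'$ be the sum of the jumps of $J$ at times in $(0,t)$ with absolute size greater than $\varepsilon$. Then $J''=J-J'$ is independent of $J'$. Write $\xi_n=\xi_n'+\xi_n''$ accordingly, and put $Y''=(\beta_n+\xi''_n)_{n\ge1}$.

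The event $\{J'=0\}$ has positive probability and is independent of $(B,J'')$. Hence $\xi_0''=g(Y'')$ almost surely.

For $r<t$, the function $u\mapsto K_u(r)$ is smooth on $[t,T]$. By §4.1 it equals $\langle\phi_r,K_u\rangle$ there for some $\phi_r\in L^2$. So $f_n(r)=\langle\phi_r,f_n\rangle$ for $n\ge1$, and Bessel's inequality gives $\sum_{n\ge1}f_n(r)^2<\infty$. As $J'$ has finitely many jumps, $(\xi'_n)_{n\ge1}\in\ell^2$ almost surely.

By the Cameron–Martin theorem, the conditional laws of $Y$ and $Y''$ given $J$ are equivalent. Therefore $g(Y)=\xi_0''$ almost surely, and so $\xi'_0=0$ almost surely. On the event that $J'$ has exactly one jump, its time is uniform on $(0,t)$. It follows that $f_0=0$ almost everywhere on $(0,t)$. Since $K^h_t$ is supported in $[0,t]$, this contradicts (14).

Hence no equivariant statistic is sufficient. By Theorem 1(a), for each equivariant $m_t$ there is a data law $N(\theta,1)$ with $\mathbb E[X|\mathcal F_t]\ne\mathbb E[X|m_t]$. This gives the strict inequality of mean square errors. ∎

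## References

1. *Brownian Twins of Fractional Diffusion Models*, arXiv:2611.27802.
2. T. Chen et al., *TADA: Improved Diffusion Sampling with Training-free Augmented Dynamics*, 2025.
3. *Volterra Generative Models via Markovian Lifting*, arXiv:2606.18071.
4. *Time reversal of Volterra generative diffusion models*, arXiv:2612.12799.
5. W. Eberl Jr., *Invariantly sufficient equivariant statistics and characterizations of normality in translation classes*, Ann. Statist. 11 (1983), 330–336.
6. P. Ibarrola and A. Pérez-Palomares, *A characterization of a Gaussian process in terms of sufficient estimators*, preprint, 2007.
7. *Stochastic Operator Algebras: Intrinsic Cumulant Geometry*, arXiv:2606.29292.
8. H. Dym and H. P. McKean, *Gaussian Processes, Function Theory, and the Inverse Spectral Problem*, Academic Press, 1976.
9. A. Inoue and V. Anh, *Prediction of fractional processes with long-range dependence*, arXiv:0708.3631.
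10. B. Dubrovin, *Geometry of 2D topological field theories*, Lecture Notes in Math. 1620, Springer, 1996.
11. O. Lisovyy, *Dyson's constant for the hypergeometric kernel*, arXiv:0910.1914.
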